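\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\longra}{\longrightarrow}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the exactness of higher rank derivative complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gonz\'alez-Alonso's theorem \cite{GA2} on the exactness of the higher rank derivative complexes of a compact K\"ahler manifold. The proof consists of linear algebra on the open set where the given 1-forms are independent, the Riemann extension theorem for cohomology classes, and the $\partial\db$-Lemma. It needs only one of the conditions that define a non-degenerate subspace. The resulting inequalities between Hodge numbers also receive shorter proofs.
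\end{abstract}

\section{Introduction and preliminaries}
\label{sect:intro}

Holomorphic 1-forms act on the cohomology of an irregular variety $X$ by wedge product, and when they are sufficiently independent this action forces the Hodge numbers of $X$ to be large. The oldest instance is due to Castelnuovo and de Franchis: a surface with no fibration over a curve of genus at least 2 has $p_g \geq 2q-3$.

In higher dimensions, the action of a single form $w$ is recorded by the complexes
$$0 \longra H^j(X,\caO_X) \stackrel{w\wedge}{\longra} H^j(X,\Omega^1_X) \stackrel{w\wedge}{\longra} H^j(X,\Omega^2_X) \longra \cdots.$$
Green and Lazarsfeld (\cite{GL}, Section 3) showed that they are exact at $H^j(X,\Omega_X^i)$ if $i+j$ is smaller than the codimension of the zero locus of $w$. Lazarsfeld and Popa \cite{LP} and Lombardi \cite{Lom} obtained numerical inequalities by letting $w$ vary. Gonz\'alez-Alonso \cite{GA1,GA2} replaced $w$ by a $k$-dimensional space $W$ of 1-forms, and defined the {\em higher rank derivative complexes} $C^j_{r,W}$, which are the fibres of his {\em Grassmannian BGG complexes}. His main result (\cite{GA2}, Theorem 2.9) is that, for {\em non-degenerate} $W$, the complex $C^j_{r,W}$ is exact in the first $\dim X-k-j+1$ steps. The only proof we know of is the original one, which compares two hypercohomology spectral sequences. The first is shown to degenerate by computing all its differentials inductively. The second is controlled by the acyclicity theorem for Eagon-Northcott complexes and a vanishing theorem for $\mathcal{E}xt$ sheaves.

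In Section \ref{sect:higher} we prove the theorem without these computations. As in \cite{GL,GA2}, we pass through the total cohomology of a double complex. However, instead of resolving a sheaf supported on the degeneracy locus of $W$, we remove that locus. On its complement exactness is linear algebra, and by a classical theorem of Scheja no cohomology of low degree is lost. The degeneration argument is replaced by the acyclicity of the complex of $\partial$-exact forms, an idea taken from the formality theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} (see \cite{NT} for the Dolbeault version). The proof applies to every $W$, and it covers a range of small $r$ in which the argument of \cite{GA2} needs a supplement (Remark \ref{rmk-small-r}). In Section \ref{sect:subvAV} we recover the general bounds of \cite{GA2} for subvarieties of Abelian varieties.

\medskip
{\bf Notation and standard results:} We fix a connected compact K\"ahler manifold $X$ of dimension $d$, and write $A^{p,j}(U)$ for the smooth $(p,j)$-forms on an open set $U \subseteq X$. A form is called {\em closed} if it is killed by both $\partial$ and $\db$. From Hodge theory we need the following facts about forms on $X$ (\cite{Voi}, Section 6.1 and Proposition 6.17).
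\begin{itemize}
\item[(H1)] A $\db$-closed (resp.\ $\partial$-closed) $(p,j)$-form is the sum of a closed $(p,j)$-form and a $\db$-exact (resp.\ $\partial$-exact) one. In particular, holomorphic forms are closed.
\item[(H2)] ($\partial\db$-Lemma) A closed $(p,j)$-form which is $\partial$-exact or $\db$-exact is $\partial\db$-exact.
\end{itemize}

We also use the Riemann extension theorem for cohomology classes. Remark \ref{rmk-local} shows how even this can be avoided.

\begin{thm}[Scheja \cite{Sch}; see also \cite{BS}, Chapter II, \S3] \label{thm-Scheja}
Let $F$ be a holomorphic vector bundle on $X$, and $Z \subseteq X$ a closed analytic subset of codimension at least $c$. The restriction $H^j(X,F) \ra H^j(X \setminus Z,F)$ is injective for $j<c$ and surjective for $j<c-1$.
\end{thm}

Our double complexes live in bidegrees $i,j \geq 0$. They have anticommuting differentials $\delta$ and $\db$, of bidegrees $(1,0)$ and $(0,1)$, and total differential $D=\delta+\db$. We recall the usual staircase argument.

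\begin{lem} \label{lem-stair}
If a double complex is exact for one of its two differentials in all bidegrees $(i,j)$ with $i+j=m$, then it is $D$-exact in degree $m$.
\end{lem}
\begin{proof}
By symmetry, suppose that the differential is $\db$. If $b$ is a $D$-cocycle of degree $m$, its non-zero component with least $i$ is $\db$-closed, hence equal to some $\db e$. Replacing $b$ by $b-De$ increases the least $i$, so after at most $m+1$ steps nothing is left.
\end{proof}

Finally, we adopt the terminology of \cite{GA2}.

\begin{df}
A complex $0 \ra V_0 \ra V_1 \ra \cdots \ra V_n$ is {\em exact in the first $m$ steps} if it is exact at $V_i$ for all $i<\min\{m,n\}$. (No map leaves $V_n$, so there is no condition at that term.)
\end{df}


\section{Exactness of higher rank derivative complexes}
\label{sect:higher}

In this section we recall the complexes, prove the exactness theorem, and deduce its numerical consequences. Let $W \subseteq H^0(X,\Omega^1_X)$ be a subspace with basis $w_1,\ldots,w_k$, where $k \geq 1$. We regard $S_n=\Sym^n W$ as the space of homogeneous polynomials of degree $n$ in variables $y_1,\ldots,y_k$ corresponding to this basis. For a polynomial $f$ and a form $\alpha$, put
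$$\mu(f \otimes \alpha)=\sum_{a=1}^k \frac{\partial f}{\partial y_a} \otimes (w_a \wedge \alpha).$$

\begin{df}[Higher rank derivative complex; \cite{GA2}, Definition 2.1]
For $r \geq 1$, $0 \leq j \leq d$ and $n=\min\{r,d\}$, let $C^j_{r,W}$ be the complex
$$0 \longra S_r \otimes H^j(X,\caO_X) \stackrel{\mu}{\longra} S_{r-1} \otimes H^j(X,\Omega^1_X) \stackrel{\mu}{\longra} \cdots \stackrel{\mu}{\longra} S_{r-n} \otimes H^j(X,\Omega^n_X).$$
\end{df}

\begin{df}[Non-degenerate subspace; \cite{GA2}, Definition 2.6]
Let $Z_i$ be the set of points $x \in X$ where the evaluation $W \ra T^{\vee}_{X,x}$ has rank less than $i$. The subspace $W$ is {\em non-degenerate} if $\codim Z_i \geq d-i+1$ for $1 \leq i \leq \min\{k,d\}$.
\end{df}

Only $Z_k$ will play a role. We set
$$\theta=w_1 \wedge \cdots \wedge w_k, \qquad Z=Z_k=\{\theta=0\}, \qquad c=\codim Z,$$
with $c=\infty$ if $Z$ is empty. Thus $c \geq d-k+1$ when $W$ is non-degenerate.

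We continue the complex to the right by means of the operators
$$\tau(\alpha)=(-1)^{\deg \alpha}\,\alpha \wedge \theta \qquad \text{and} \qquad \nu(f \otimes \alpha)=\sum_{a=1}^k y_af \otimes (w_a \wedge \alpha).$$
Since $\mu^2=\nu^2=0$ and $w_a \wedge \theta=0$, for each $r \geq 0$ we get a bounded complex of vector bundles
$$K_r: \quad 0 \ra S_r \otimes \caO_X \stackrel{\mu}{\longra} \cdots \stackrel{\mu}{\longra} S_1 \otimes \Omega_X^{r-1} \stackrel{\mu}{\longra} \Omega_X^r \stackrel{\tau}{\longra} \Omega_X^{r+k} \stackrel{\nu}{\longra} S_1 \otimes \Omega_X^{r+k+1} \stackrel{\nu}{\longra} \cdots.$$
We place $S_r \otimes \caO_X$ in degree 0 and denote all the differentials by $\delta$. Then $C^j_{r,W}$ is the initial part of the complex $H^j(X,K_r^{\bullet})$. This splicing is the standard one for complexes of Eagon-Northcott type (\cite{Eis}, Appendix A2.6), but all we need to know about it is the following.

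\begin{lem} \label{lem-point}
The fibre of $K_r$ at any point $x \notin Z$ is exact.
\end{lem}
\begin{proof}
Write $T^{\vee}_{X,x}=W \oplus Q$, so that $\bigwedge T^{\vee}_{X,x}=\bigoplus_t \bigwedge W \otimes \bigwedge^t Q$. The fibre splits accordingly as a sum of complexes indexed by $t$. Let $\iota_1,\ldots,\iota_k$ be the contractions on $\bigwedge W$ with the basis dual to $w_1,\ldots,w_k$.
\begin{itemize}
\item For $t<r$ only the left half is present. It is a graded piece of the polynomial de Rham complex, tensored with $\bigwedge^tQ$, and $h=\sum y_a \otimes \iota_a$ satisfies $\mu h+h\mu=(r-t)\,\mathrm{id}$.
\item For $t=r$ the summand is the isomorphism $\tau:\bigwedge^r Q \ra \bigwedge^k W \otimes \bigwedge^r Q$.
\item For $t>r$ only the right half is present. It is a graded piece of the Koszul complex of $y_1,\ldots,y_k$, tensored with $\bigwedge^tQ$, and $h=\sum \frac{\partial}{\partial y_a} \otimes \iota_a$ satisfies $\nu h+h\nu=(t-r)\,\mathrm{id}$. \qedhere
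\end{itemize}
\end{proof}

For an open set $U \subseteq X$, let $B_r^{i,j}(U)$ be the space obtained from the $i$-th term of $K_r$ by replacing $\Omega_X^p$ with $A^{p,j}(U)$, and define $\delta$ on it by the same formulas. Since $w_a$ and $\theta$ are closed, $\delta$ anticommutes with $\db$ and with $\partial$ (this is the reason for the sign in $\tau$). In particular, $B_r(U)$ is a double complex.

\begin{pro} \label{pro-vanishing}
The complex $B_r(X)$ is $D$-exact in every degree $m<c$.
\end{pro}
\begin{proof}
Let $U=X \setminus Z$. A bounded complex of vector bundles with exact fibres splits smoothly, so $B_r(U)$ is $\delta$-exact by Lemma \ref{lem-point}. It is therefore $D$-exact by Lemma \ref{lem-stair}.

Now consider the cone of the restriction map, that is, the double complex
$$R^{i,j}=B_r^{i,j}(X) \oplus B_r^{i,j-1}(U), \qquad \db(a,b)=(\db a,\,a|_U-\db b), \qquad \delta(a,b)=(\delta a,-\delta b).$$
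Its $\db$-cohomology fits in exact sequences
$$H^{j-1}(X,K_r^i) \ra H^{j-1}(U,K_r^i) \ra H^j(R^{i,\bullet}) \ra H^j(X,K_r^i) \ra H^j(U,K_r^i),$$
so it vanishes for $j<c$ by Theorem \ref{thm-Scheja}. By Lemma \ref{lem-stair}, $R$ is $D$-exact in degree $m$.

If $a \in B_r(X)$ is a $D$-cocycle of degree $m$, write $a|_U=Db$. Then $(a,b)$ is a $D$-cocycle of $R$ of degree $m$. Hence $(a,b)=D(a',b')$, and $a=Da'$.
\end{proof}

We can now prove the theorem. Its last assertion is Theorem 2.9 of \cite{GA2}.

\begin{thm} \label{thm-main}
For every $W$ and every $r \geq 0$, the complex $H^j(X,K_r^{\bullet})$ is exact at its $i$-th term whenever $i+j<c$. Hence, for $r\geq1$, the complex $C^j_{r,W}$ is exact in the first $c-j$ steps. In particular, if $W$ is non-degenerate, it is exact in the first $d-k-j+1$ steps.
\end{thm}
\begin{proof}
Write $B_r=B_r(X)$, and let $I_r \subseteq B_r$ be the double subcomplex of elements whose coefficients are $\partial$-exact forms. By (H2) it is $\db$-exact, so Lemma \ref{lem-stair} gives
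\begin{equation} \label{eq-acyclic}
I_r \text{ is $D$-exact in all degrees, for every } r \geq 0.
\end{equation}
Note also that $\partial$ maps $B_r^{i,j}$ to $B_{r+1}^{i+1,j}$, that $\partial B_r=I_{r+1}$, and that $\partial D=-D\partial$.

Let $i+j<c$, and take a class in $H^j(X,K_r^i)$ killed by $\delta$. By (H1) it has a closed representative $\alpha \in B_r^{i,j}$. Then $D\alpha=\delta\alpha$ is closed and $\db$-exact, so it lies in $I_r$ by (H2). By (\ref{eq-acyclic}), $D\alpha=D\beta$ for some $\beta \in I_r$ of degree $i+j$. Proposition \ref{pro-vanishing} now gives $\gamma \in B_r$ such that
$$\alpha-\beta=D\gamma.$$
Applying $\partial$ we find $D\partial\gamma=0$. By (\ref{eq-acyclic}) for $I_{r+1}$, we have $\partial\gamma=D\partial\varepsilon$ for some $\varepsilon \in B_r$. Replacing $\gamma$ by $\gamma+D\varepsilon$, we may thus assume that $\partial\gamma=0$. By (H1) we can then write $\gamma=\gamma_0+\gamma_1$, with $\gamma_0$ closed and $\gamma_1 \in I_r$. Therefore
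$$\alpha-\delta\gamma_0=\beta+D\gamma_1$$
is closed and lies in $I_r$, so it is $\db$-exact by (H2). In bidegree $(i,j)$ this says that $[\alpha]=\delta[\gamma_0^{i-1,j}]$ in $H^j(X,K_r^i)$.
\end{proof}

The next two remarks are not needed for the proof.

\begin{rmk} \label{rmk-small-r}
The proof in the arXiv version of \cite{GA2} works with $K_r$ truncated after $\Omega_X^r$, and uses that its cohomology sheaves vanish in all degrees $\leq d-k$. If $r \leq d-k$, however, the one in degree $r$ has generic rank $\binom{d-k}{r}>0$, and the argument as written only reaches the terms with $i+j<r$. The right half of $K_r$ removes this restriction. It also identifies the image of the last map of $C^j_{r,W}$: for $r+j<c$, a class in $H^j(X,\Omega_X^r)$ is killed by $\theta$ if and only if it lies in $\sum_a w_a \wedge H^j(X,\Omega_X^{r-1})$. This is a cohomological analogue of the division lemma of de Rham and Saito \cite{Sai}.
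\end{rmk}

\begin{rmk} \label{rmk-local}
Theorem \ref{thm-Scheja} can be traded for an elementary case of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Let $F$ be a bounded complex of holomorphic vector bundles in degrees $\geq 0$ on a complex manifold, with exact fibres outside an analytic set $Z$. We claim that $\caH^i(F)_x=0$ for $x \in Z$ and $i<\codim_x Z$.

We use induction on the dimension of the manifold, the case of a point being trivial. Choose a smooth hypersurface germ $Y=\{z=0\}$ through $x$ that contains no positive-dimensional component of the germ $(Z,x)$. There is an exact sequence
$$\caH^{i-1}(F|_Y)_x \longra \caH^i(F)_x \stackrel{z}{\longra} \caH^i(F)_x \longra \caH^i(F|_Y)_x.$$
If $\dim_x Z>0$, the last term vanishes by induction. If $\dim_x Z=0$, the first term vanishes by induction and $\caH^i(F)_x$ is finite-dimensional. In both cases multiplication by $z$ is surjective, and Nakayama's lemma proves the claim. Taking $F=K_r$ gives Proposition \ref{pro-vanishing} again, because $(B_r(X),D)$ computes the hypercohomology of $K_r$.
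\end{rmk}

We close the section with the inequalities between Hodge numbers. For non-degenerate $W$, the next two statements contain Corollaries 2.12 and 2.13 of \cite{GA2}.

\begin{cor}
For every $p \leq \min\{c-j,r\}$ we have
$$\sum_{i=0}^p (-1)^{p-i}\binom{r-i+k-1}{k-1}h^{i,j}(X) \geq 0.$$
\end{cor}
\begin{proof}
By Theorem \ref{thm-main}, the sum is the dimension of the cokernel of $H^j(X,K_r^{p-1}) \ra H^j(X,K_r^p)$.
\end{proof}

\begin{cor} \label{cor-binom}
If $0 \leq j<c$, the product map $\bigwedge^p W \otimes H^j(X,\caO_X) \ra H^j(X,\Omega_X^p)$ is injective for every $p$. In particular,
$$h^{p,j}(X) \geq \binom{k}{p}h^{0,j}(X) \geq \binom{k}{p}\binom{k}{j}.$$
\end{cor}
\begin{proof}
The case $r=i=0$ of Theorem \ref{thm-main} says that multiplication by $\theta$ is injective on $H^j(X,\caO_X)$. Suppose that $\sum_{|J|=p} w_J \wedge \alpha_J=0$, where $\alpha_J \in H^j(X,\caO_X)$ and $w_J$ is the wedge product of the $w_a$ with $a \in J$. Multiplying by the forms $w_a$ with $a \notin J$ gives $\theta \wedge \alpha_J=0$, so $\alpha_J=0$ for each $J$. This proves the injectivity and the first inequality. The second is the first one applied to $h^{j,0}(X)=h^{0,j}(X)$.
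\end{proof}


\section{Subvarieties of Abelian varieties}
\label{sect:subvAV}

Let now $X$ be a smooth subvariety of an Abelian variety, or a finite \'etale cover of one, so that $V=H^0(X,\Omega_X^1)$ generates $\Omega_X^1$. In \cite{GA2}, Proposition 3.1, non-degenerate subspaces are constructed by induction on $k$. Since Theorem \ref{thm-main} involves only one degeneracy locus, the usual dimension count is enough.

\begin{pro} \label{pro-general}
For $1 \leq k \leq d$, a general $k$-dimensional subspace $W \subseteq V$ has $c \geq d-k+1$.
\end{pro}
\begin{proof}
The $d \times k$ matrices of rank less than $k$ have codimension $d-k+1$, and the evaluation $V^k \ra (T_{X,x}^{\vee})^k$ is surjective for every $x$. Hence
$$\left\{(x,w_1,\ldots,w_k) \in X \times V^k \,\middle\vert\, (w_1 \wedge \cdots \wedge w_k)(x)=0\right\}$$
has dimension $\dim V^k+k-1$, and its general fibre over $V^k$ has dimension at most $k-1$.
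\end{proof}

\begin{cor}
For all $p \geq 0$ and $0 \leq j \leq d$ we have
$$h^{p,j}(X) \geq \binom{d-j}{p}h^{0,j}(X) \geq \binom{d-j}{p}\binom{d}{j}.$$
In particular (\cite{GA2}, Corollary 3.3), if $e=d+1-p-j \geq \max\{p,j\}$, then $h^{p,j}(X) \geq \binom{e}{p}\binom{e}{j}$.
\end{cor}
\begin{proof}
The first inequality is trivial for $j=d$. For $j<d$ it follows from Corollary \ref{cor-binom} and Proposition \ref{pro-general} with $k=d-j$. Applied to $h^{j,0}(X)=h^{0,j}(X)$, it gives the second. For the last assertion, note that $e \leq d-j$ unless $p=0$, and that $e \leq d$ unless $j=0$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BS} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}. {\em Algebraic methods in the global theory of complex spaces}. Wiley, 1976.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan. Real homotopy theory of K\"ahler manifolds. {\em Invent. Math.}, 29:245--274, 1975.

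\bibitem{Eis} D.~Eisenbud. {\em Commutative algebra with a view toward algebraic geometry}. Graduate Texts in Mathematics 150. Springer, 1995.

\bibitem{GA1} V.~Gonz\'alez-Alonso. A generalization of the Castelnuovo-de Franchis inequality. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 15:173--182, 2016.

\bibitem{GA2} V.~Gonz\'alez-Alonso. Grassmannian BGG complexes and Hodge numbers of irregular varieties. arXiv:1309.3416, 2013.

\bibitem{GL} M.~Green and R.~Lazarsfeld. Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville. {\em Invent. Math.}, 90:389--407, 1987.

\bibitem{LP} R.~Lazarsfeld and M.~Popa. Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds. {\em Invent. Math.}, 182:605--633, 2010.

\bibitem{Lom} L.~Lombardi. Inequalities for the Hodge numbers of irregular compact K\"ahler manifolds. arXiv:1103.1704, 2011.

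\bibitem{NT} J.~Neisendorfer and L.~Taylor. Dolbeault homotopy theory. {\em Trans. Amer. Math. Soc.}, 245:183--210, 1978.

\bibitem{PS} C.~Peskine and L.~Szpiro. Dimension projective finie et cohomologie locale. {\em Publ. Math. IH\'ES}, 42:47--119, 1973.

\bibitem{Sai} K.~Saito. On a generalization of de Rham lemma. {\em Ann. Inst. Fourier}, 26(2):165--170, 1976.

\bibitem{Sch} G.~Scheja. Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen. {\em Math. Ann.}, 144:345--360, 1961.

\bibitem{Voi} C.~Voisin. {\em Hodge theory and complex algebraic geometry I}. Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
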